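\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\one{\mathbf{1}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Muskat problem over an impermeable bed]{Large time behaviour for the one-phase Muskat problem over an impermeable bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a finite volume of fluid that spreads by gravity in a porous medium above a horizontal bed. By rescaling and a nonlocal compactness argument we prove that every weak solution approaches the Barenblatt solution of Boussinesq's groundwater equation. This holds in any dimension, for initial regions of bounded height and arbitrary shape, and in homogeneous, periodic or random media. The same argument justifies the Dupuit approximation in the presence of dry zones.
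\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and let a porous medium fill the half-space $\Omega=\{(x,z):x\in\rr^d,\ z>0\}$ above an impermeable bed. The motion of a fluid under gravity in this medium is described by
\begin{equation}\label{muskat}
\left\{
\begin{array}{ll}
\chi_t=\dv\big(\kappa(\nabla p+\chi e)\big),& (x,z)\in\Omega,\ t>0,\\[4pt]
0\leq\chi\leq1,\quad p\geq0,\quad p(1-\chi)=0,& (x,z)\in\Omega,\ t>0,\\[4pt]
\kappa(p_z+\chi)=0,& z=0,\ t>0,
\end{array}
\right.
\end{equation}
with $\chi(0)=\chi_0$. Here $\chi$ is the saturation, $p$ the pressure, $\kappa(x,z)$ the conductivity and $e$ the upward unit vector. When $\chi$ is the characteristic function of a regular region, \eqref{muskat} says that the fluid is incompressible, moves with the Darcy velocity $-\kappa\nabla(p+z)$ and has zero pressure on its free boundary. This is the one-phase Muskat problem, also called the Hele-Shaw problem with gravity. The weak form \eqref{muskat}, which allows overturning and changes of topology, comes from the theory of the dam problem \cite{BKS,Gi,Ca}. We denote the thickness, the height and the volume of the fluid by
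\[
h(t,x)=\int_0^\infty\chi\,dz,\qquad H(t)=\inf\{a\geq0:\chi(t)=0\text{ for }z>a\},\qquad M=\int_\Omega\chi_0 .
\]

In hydrology one usually assumes, after Dupuit, that the pressure is hydrostatic. This replaces \eqref{muskat} by Boussinesq's equation \cite{Bo,Be} for the thickness,
\begin{equation}\label{bous}
u_t=\tfrac12\dv(A\nabla u^2),\qquad x\in\rr^d,\ t>0,
\end{equation}
with $A=I$ if $\kappa\equiv1$. Its solution with initial datum $M\delta_0$ is the Barenblatt solution
\[
U_M(t,x)=t^{-\alpha}\Big(c_M-\frac\beta2\,\frac{A^{-1}x\cdot x}{t^{2\beta}}\Big)_+,\qquad \alpha=\frac d{d+2},\quad\beta=\frac1{d+2},
\]
where $c_M$ is fixed by $\int U_M\,dx=M$. This is the classical description of a spreading groundwater mound \cite{Ba}, and it agrees with experiments \cite{HW}. It has long been known to attract the solutions of the reduced equation \eqref{bous}, see \cite{FK}. To our knowledge it has not been proved to attract the solutions of the free boundary problem itself.

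Our purpose is to prove this, also for heterogeneous media. We always assume that $\kappa$ is measurable and that
\begin{equation}\label{basic}
\Lambda^{-1}\leq\kappa\leq\Lambda,\qquad 0\leq\chi_0\leq1,\qquad 0<M<\infty,\qquad H(0)<\infty .
\end{equation}
To identify the limit we also need a function $\kappa_0(x)$ and a constant matrix $A$ such that
\begin{equation}\label{homog}
\lim_{s\to0}\|\kappa-\kappa_0\|_{L^\infty(\rr^d\times(0,s))}=0,\qquad
\kappa_0(\la\,\cdot)I\ \ G\text{-converges to }A\text{ as }\la\to\infty .
\end{equation}
The second condition holds if $\kappa_0$ is constant, or periodic, or a typical realization of a stationary ergodic field \cite{JKO}. The matrix $A$ is symmetric and positive definite.

We can now state our main theorem. Solutions are defined, and shown to exist, in Section \ref{prelim}.

\begin{theorem}\label{main}
Under assumptions \eqref{basic} and \eqref{homog}, every solution of \eqref{muskat} has the following properties.

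(i) For any $1\leq r<\infty$,
\[
\lim_{t\to\infty}\|\chi(t)-\one_{\{z<U_M(t,x)\}}\|_{L^1(\Omega)}=0,\qquad
\lim_{t\to\infty}t^{\alpha(1-\frac1r)}\|h(t)-U_M(t)\|_{L^r(\rr^d)}=0 .
\]

(ii) For any $\delta>0$ and all large $t$, $\chi(t)=0$ in $\{z>U_M(t,x)+\delta t^{-\alpha}\}$. Moreover $t^\alpha H(t)\to c_M$.

(iii) If $\chi_0$ has bounded support, the sets $\{(t^{-\beta}x,t^\alpha z):(x,z)\in\supp\chi(t)\}$ converge in the Hausdorff distance to the cap $\{0\leq z\leq c_M-\frac\beta2A^{-1}x\cdot x\}$.
\end{theorem}

The proof also justifies the Dupuit approximation. If the ratio of the vertical to the horizontal unit of length is $\eps$, then in a suitable unit of time the equation in \eqref{muskat} becomes
\begin{equation}\label{shallow}
\chi_t=\dv_x(\kappa\nabla_xp)+\eps^{-2}\big(\kappa(p_z+\chi)\big)_z,
\end{equation}
with the same constraints and boundary condition. Narrow convergence of measures means convergence against bounded continuous functions.

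\begin{theorem}\label{dupuit}
Let $\kappa\equiv1$ and let $(\chi_n,p_n)$ solve \eqref{shallow} with $\eps=\eps_n\to0$. Assume that $\eps_nH_n(0)\to0$ and that $h_n(0)$ converges narrowly to a finite measure $\mu$. Then $\chi_n\to\one_{\{z<u\}}$ in $L^1((0,T)\times\Omega)$ for every $T>0$, where $u$ is the solution of \eqref{bous} with $A=I$ and $u(0)=\mu$.
\end{theorem}

In a homogeneous medium we obtain a rate as well, in the quadratic Wasserstein distance $W_2$.

\begin{theorem}\label{rate}
If $\kappa\equiv1$ and $\chi_0$ has bounded support, then $\sup_{t\geq1}W_2(h(t),U_M(t))<\infty$.
\end{theorem}

The mound has width of order $t^\beta$, so the relative error is $O(t^{-\beta})$. This cannot be improved in general, since the centre of mass of $h$ is conserved when $\kappa\equiv1$.

We prove Theorem \ref{main} by the method that Ignat and Pazoto \cite{IP} introduced for a nonlocal model of radiating gases. They rescale the solution and, having no bound on its derivatives, obtain compactness from a nonlocal quadratic form of the type considered in \cite{BBM}. Here too the thickness $h$ need not have any derivative. We show, however, that the dissipation of potential energy in \eqref{shallow} controls $\Q_\eps(h^2)$, where
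\[
\Q_\eps(f)=\frac1{2\eps^{d+2}}\int_{\rr^d}\int_{\rr^d}K\Big(\frac{x-y}\eps\Big)(f(x)-f(y))^2dxdy
\]
and $K$ is the kernel of $(1-\Delta)^{-1}$. For $d=1$ this is the kernel $\frac12e^{-|x|}$ of the radiating gas model. The estimate comes from integrating the pressure along vertical lines, a device that goes back to Charny (see \cite{Be}). Since the form acts on $h^2$ while the time derivative acts on $h$, we need a nonlinear version of the criterion in \cite{IP}, which is Proposition \ref{compact}.

The decay of the height and the convergence of the fluid region rest on a De Giorgi lemma that is uniform in $\eps$. As in the work of Caffarelli and Vasseur \cite{CV}, the iteration has to couple an evolution on the boundary with an elliptic problem in the interior.

For regular interfaces much is known about the one-phase Muskat problem. In a homogeneous medium of infinite depth it is globally well posed for large graphs \cite{DGN,AK}, it has many Lyapunov functionals \cite{AMS}, and periodic interfaces flatten exponentially \cite{Ng}. The works closest to ours are the rigorous thin film limits for Darcy flows. In \cite{GO,MP,KM} the flow is planar, is driven by surface tension and is bounded by a graph. Gravity is included in \cite{BG}, for perturbations of a flat layer of positive depth. In the results above the fluid need not be a subgraph, it may have contact lines and dry zones, and no regularity or smallness is imposed.

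We do not exclude air pockets of small volume inside the mound, so the case $r=\infty$ of Theorem \ref{main}(i) is left open. We do not treat two fluids.

Section \ref{prelim} contains the basic properties of the solutions and the known results that we use. The three theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We work with \eqref{shallow}, which is \eqref{muskat} when $\eps=1$. We write $\nabla_\eps=(\nabla_x,\eps^{-1}\partial_z)$, and $B_R(x_0)$ denotes a ball of $\rr^d$. The function
\[
\vp=p+z
\]
is called the head. Since $\nabla p=0$ a.e. on $\{p=0\}$, the constraints give $\nabla p+\chi e=\chi\nabla\vp$.

\begin{definition}
A solution of \eqref{shallow} is a pair $(\chi,p)$ such that $0\leq\chi\leq1$, $\sup_{t\geq0}\|\chi(t)\|_{L^1}<\infty$, $\chi(0)=\chi_0$, $0\leq p\in L^2_{loc}([0,\infty),H^1(\Omega))$, $p(1-\chi)=0$ a.e., and
\begin{equation}\label{weak}
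\int_\Omega(\chi(t)-\chi(s))\zeta=-\int_s^t\int_\Omega\kappa\chi\nabla_\eps\vp\cdot\nabla_\eps\zeta
\end{equation}
for all $0\leq s<t$ and all $\zeta\in H^1(\Omega)$.
\end{definition}

By \eqref{weak}, $\chi$ is weakly continuous with values in $L^2(\Omega)$. The set $\{p(t)>0\}$ has bounded measure, so $\chi\nabla\vp$ is integrable on $(0,T)\times\Omega$. By approximation we may therefore use any bounded Lipschitz test function $\zeta(t,x,z)$, adding the term $\iint\chi\zeta_t$. In particular $\int\chi(t)=M$ and
\begin{equation}\label{eq.h}
h_t=\dv q,\qquad q=\int_0^\infty\kappa\nabla_xp\,dz .
\end{equation}

\begin{remark}\label{scaling}
Given $H,L>0$, $t_0\geq0$ and $x_0\in\rr^d$, the pair
\[
(\chi,\,p/H)\big(t_0+L^2t/H,\ x_0+Lx,\ Hz\big)
\]
solves \eqref{shallow} with parameter $\eps H/L$ and conductivity $\kappa(x_0+Lx,Hz)$. Its volume is $M/(HL^d)$.
\end{remark}

We shall use the following consequence of the Sobolev and H\"older inequalities:
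\begin{equation}\label{sob}
\|w\|_{L^1(\Omega)}\leq C\,|\{w\neq0\}|^\gamma\,\|\nabla w\|_{L^1(\Omega)},\qquad w\in W^{1,1}(\Omega),\quad\gamma=\frac1{d+1}.
\end{equation}

Our results hold for every solution, so uniqueness plays no role. Existence follows from the penalization of \cite{BKS}. We include the proof because the domain is unbounded.

\begin{theorem}
Under assumption \eqref{basic}, problem \eqref{muskat} has a solution.
\end{theorem}

\begin{proof}
Let $X_N$ be the space of functions in $H^1(\Omega)$ that vanish outside $B_N\times(0,N)$, and let $g(s)=\min\{Ns_+,1\}$. Set $\chi^0=\chi_0$. Since $g$ is bounded and continuous, Schauder's theorem gives successively $p^j\in X_N$ and $\chi^j=g(p^j)$ such that
\[
N\int_\Omega(\chi^j-\chi^{j-1})\zeta+\int_\Omega\kappa(\nabla p^j+\chi^je)\cdot\nabla\zeta=0,\qquad\zeta\in X_N .
\]
The choice $\zeta=\min\{p^j,0\}$ gives $p^j\geq0$. For $\zeta=\min\{p^j/s,1\}$ the second integral is at least $-\frac\Lambda{4s}\int_{\{p^j<s\}}g(p^j)^2\geq-C_Ns$. Letting $s\to0$ we get $\int\chi^j\leq\int\chi^{j-1}\leq M$. Finally we take $\zeta=p^j$ and use $2N(\chi^j-\chi^{j-1})p^j\geq(\chi^j)^2-(\chi^{j-1})^2$. This gives $\sum_{j\leq J}\|\nabla p^j\|_{L^2}^2\leq CMJ$. Also $p^j=\chi^j/N+(p^j-1/N)_+$, and the last term vanishes outside a set of measure $M$. Applying \eqref{sob} to its square we find $\|p^j\|_{L^2}\leq C_M(1+\|\nabla p^j\|_{L^2})$.

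Set $(\chi_N,p_N)=(\chi^j,p^j)$ for $j-1<Nt\leq j$. Then $p_N$ is bounded in $L^2((0,T),H^1(\Omega))$, and for $R\leq N$ and $s,t\leq T$,
\[
\|\chi_N(t)-\chi_N(s)\|_{X_R'}\leq C_T(|t-s|+1/N)^{1/2}.
\]
Bounded sets of $L^2$ are relatively compact in $X_R'$. Hence, along a subsequence, $p_N\rightharpoonup p$ in $L^2((0,T),H^1)$ and $\chi_N\to\chi$ in $X_R'$ uniformly on $[0,T]$, for all $R$ and $T$. It follows that $p_N\chi_N\to p\chi$ in distributions. Since $0\leq p_N(1-\chi_N)\leq1/N$, we get $p(1-\chi)=0$. The equation is linear in $(\chi,p)$ and passes to the limit.
\end{proof}

For a set $Q$ of points $(t,x)$, we say that \emph{the head is at most $k$ over $Q$} if $\vp\leq k$ a.e. on $\{\chi>0\}\cap(Q\times(0,\infty))$. The dissipation is
\[
D(t)=\int_\Omega\chi|\nabla_\eps\vp|^2 .
\]
The first part of the next lemma is a known property of flows with a density constraint, see \cite{MRS}.

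\begin{lemma}\label{energy}
For a.e. $t$, every $\zeta\in H^1(\Omega)$ with $0\leq\zeta\leq Cp(t)$ satisfies
\begin{equation}\label{compl}
\int_\Omega\kappa\chi\nabla_\eps\vp\cdot\nabla_\eps\zeta=0 .
\end{equation}
The function $H$ is nonincreasing. For every $s\geq0$ the head is at most $H(s)$ over $(s,\infty)\times\rr^d$, and
\begin{equation}\label{diss}
\int_s^\infty D(t)dt\leq\Lambda MH(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ be a Lebesgue point of $\kappa\chi\nabla_\eps\vp$ as a function with values in $L^2$, at which $p(1-\chi)=0$. The function $s\mapsto\int\chi(s)\zeta$ is differentiable at $t$. It is maximal there because $\chi(t)=1$ on $\{\zeta>0\}$. This proves \eqref{compl}.

Let $F$ be bounded, nondecreasing, Lipschitz and piecewise $C^1$. We test the equation with $F(z)$ and use \eqref{compl} with $\zeta=F(\vp)-F(z)$:
\[
\int_\Omega F(z)\chi(t)+\int_s^t\int_\Omega\kappa\chi F'(\vp)|\nabla_\eps\vp|^2=\int_\Omega F(z)\chi(s).
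\]
For $F(z)=\arctan(z-H(s))_+$ the right side vanishes. Thus $H(t)\leq H(s)$, and $\chi\nabla\vp=0$ on $\{\vp>H(s)\}$. In the strip $0<z<H(s)$ the function $(\vp-H(s))_+$ is at most $p$, so it belongs to $L^2$ and is positive only where $\chi=1$. Its gradient therefore vanishes, and so does the function. This bounds the head. The choice $F(z)=\min\{z,H(s)+1\}$ now gives \eqref{diss}.
\end{proof}

The next lemma measures how far a column of fluid is from hydrostatic balance.

\begin{lemma}\label{column}
Set $P=\int_0^\infty p\,dz$, $h_a=\int_a^\infty\chi\,dz$ and $V_a=\int_a^\infty\chi\vp_z^2\,dz$. For a.e. $(t,x)$, and all $a\geq0$ and $s>0$,
\begin{gather}
|P-h^2/2|^2\leq h^3V_0,\label{col.1}\\
h_{a+s}\leq\frac2s\int_a^\infty p\,dz+V_a,\label{col.2}\\
\int_0^\infty|\chi-\one_{\{z<h\}}|\,dz\leq2V_0.\label{col.3}
\end{gather}
\end{lemma}

\begin{proof}
For a.e. $(t,x)$ we have $p\in H^1(0,\infty)$, $p=p\chi$ and $p_z=\chi\vp_z-\chi$. With $m(z)=\int_0^z\chi$,
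\[
P=\int_0^\infty p\,m'\,dz=-\int_0^\infty m\,p_z\,dz=\frac{h^2}2-\int_0^\infty m\chi\vp_z\,dz .
\]
The Cauchy--Schwarz inequality gives \eqref{col.1}. In the same way $p(b)=h_b-\int_b^\infty\chi\vp_z\,dz\geq h_b-\frac12(h_b+V_b)$, that is,
\[
h_b\leq2p(b)+V_b,\qquad b\geq0 .
\]
Averaging over $b\in(a,a+s)$ we get \eqref{col.2}. The left side of \eqref{col.3} equals $2\int_h^\infty\chi\,dz$. If it is not zero, then $\chi<1$ on a subset of $(0,h)$ of positive measure. Hence $p(b)=0$ for some $b<h$, and $\int_h^\infty\chi\,dz\leq h_b\leq V_0$.
\end{proof}

We end this section with three known results. The first is stated in \cite{Pi} for $A=I$, to which one reduces by a linear change of variables.

\begin{theorem}[\cite{Pi}]\label{pierre}
Let $\mu$ be a finite nonnegative measure. Equation \eqref{bous} has at most one nonnegative distributional solution such that $\|u(t)\|_{L^1}+t^\alpha\|u(t)\|_{L^\infty}$ is essentially bounded and $u(t)\to\mu$ narrowly as $t\to0$ outside a null set.
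\end{theorem}

\begin{theorem}[\cite{MT,JKO}]\label{gconv}
Assume \eqref{homog} and let $\la_n\to\infty$. If $w_n\rightharpoonup w$ in $H^1(\rr^d)$ and $\dv(\kappa_0(\la_n\cdot)\nabla w_n)$ is relatively compact in $H^{-1}_{loc}(\rr^d)$, then $\kappa_0(\la_n\cdot)\nabla w_n\rightharpoonup A\nabla w$ in $L^2_{loc}(\rr^d)$.
\end{theorem}

\begin{theorem}\label{transport}
Let $O$ be a bounded convex domain. For densities $\rho_1,\rho_2$ of equal mass on $O$, let $T_1$ be the optimal map from $\rho_1$ to $\rho_2$ and $T_2$ the optimal map from $\rho_2$ to $\rho_1$.

1. {\rm(\cite[Theorem 5.24]{Sa})} If $\partial_t\rho_i+\dv(\rho_iv_i)=0$ with no flux through $\partial O$, and $\iint\rho_i|v_i|^2<\infty$, then $W_2(\rho_1,\rho_2)$ is absolutely continuous and, for a.e. $t$,
\[
\frac12\frac d{dt}W_2^2(\rho_1,\rho_2)=\sum_{i=1,2}\int_O(\mathrm{id}-T_i)\cdot v_i\,\rho_i .
\]

2. {\rm(\cite{DM})} If $\rho_1,\rho_2\leq1$, $0\leq p\in H^1(O)$ and $p(1-\rho_1)=0$, then $\int_O(\mathrm{id}-T_1)\cdot\nabla p\,\rho_1\geq0$.
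\end{theorem}

\section{Proof of the main results}\label{proofs}

We begin with estimates for the height and for the speed of the front. They require only \eqref{basic}.

\begin{theorem}\label{decay}
There is $C_*=C_*(d,\Lambda)$ such that the following holds for every $\eps>0$ and every solution of \eqref{shallow}.

1. $H(t)\leq C_*M^{2\beta}t^{-\alpha}$ for all $t\geq C_*\eps^2H(0)$.

2. Suppose that $h(t_0)=0$ in $B_R(x_0)$ and that the head is at most $H$ over $(t_0,t_0+\tau)\times B_R(x_0)$. Then $h(t)=0$ in $B_{R'}(x_0)$ for $t_0\leq t\leq t_0+\tau$, where $R'=R-C_*(\eps H+\sqrt{H\tau})$.
\end{theorem}

Both statements follow from the next lemma, which is proved at the end of the section.

\begin{lemma}\label{degiorgi}
For any $\delta\in(0,1)$ there is $\eta=\eta(d,\Lambda,\delta)\in(0,1)$ with the following property. Let $\eps\leq\eta$ and $0<T\leq1$, and let $(\chi,p)$ be a solution of \eqref{shallow} whose head is at most $1$ over $Q=(0,T)\times B_2$. Let $k(t,x)\geq0$ be Lipschitz on $\overline Q$, with $|k_t|\leq2$, $|\nabla k|\leq2$, and $k\geq1$ for $|x|\geq1$. Assume that $\chi(0,x,z)=0$ for $x\in B_2$, $z>k(0,x)$, and that
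\begin{equation}\label{small}
\int_0^T\int_{B_2}\int_{k(t,x)}^\infty\chi\,dzdxdt\leq\eta .
\end{equation}
Then the head is at most $k+\delta$ over $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $\eta$ correspond to $\delta=1/2$, and set
\[
k_*(t,x)=(1-2t)_++(2|x|-1)_+ .
\]
Suppose that $H(t_0)\leq H$. We rescale as in Remark \ref{scaling}, with any $x_0$ and with
\[
L=\max\{\eps H/\eta,\ (M/(\eta H))^{1/d}\}.
\]
The new parameter and the new volume are at most $\eta$, and the new head is at most $1$ by Lemma \ref{energy}. Lemma \ref{degiorgi} with $T=1$ and $k=k_*$ shows that the new head is at most $1/2$ over $(\frac12,1)\times B_{1/2}$. Since $x_0$ is arbitrary, $z\leq\vp$ and $\chi$ is weakly continuous, we obtain $H(t_0+L^2/H)\leq H/2$. Moreover
\[
L^2/H\leq C(\eps^2H+M^{2/d}H^{-1/\alpha}).
\]
Iterating from $t_0=0$ we find times $t_j$, $j\geq0$, with
\[
H(t_j)\leq2^{-j}H(0),\qquad t_j\leq C_1\big(\eps^2H(0)+M^{2/d}(2^{-j}H(0))^{-1/\alpha}\big).
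\]
Let $t\geq2C_1\eps^2H(0)$ and put $a=(2C_1M^{2/d}/t)^\alpha$. If $H(0)\leq a$, then $H(t)\leq a$. Otherwise let $j$ be the largest integer with $2^{-j}H(0)\geq a$. Then $t_j\leq t$, so $H(t)\leq2a$. This proves the first statement.

For the second one we take $L=\max\{\eps H/\eta,(4^dH\tau/\eta)^{1/2}\}$ and rescale around any point of $B_{R-2L}(x_0)$. The new time interval has length $T\leq4^{-d}\eta$, so \eqref{small} holds automatically. Lemma \ref{degiorgi} with $k=(2|x|-1)_+$ shows that the head is at most $H/2$ over $(t_0,t_0+\tau)\times B_{R-2L}(x_0)$. We repeat the argument with $H/2,H/4,\dots$ The total loss in the radius is at most $C(\eps H+\sqrt{H\tau})$. Over the remaining ball the head is at most $0$, which means that $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dupuit}]
For Theorem \ref{main} we take any sequence $\la_n\to\infty$ and introduce
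\[
(\chi_n,p_n)(t,x,z)=(\chi,\la_n^dp)(\la_n^{d+2}t,\la_nx,\la_n^{-d}z).
\]
This scaling leaves $U_M$ invariant. By Remark \ref{scaling}, $(\chi_n,p_n)$ solves \eqref{shallow} with
\[
\eps_n=\la_n^{-d-1},\qquad\kappa_n(x,z)=\kappa(\la_nx,\la_n^{-d}z).
\]
Since $H_n(0)=\la_n^dH(0)$ and $h_n(0)=\la_n^dh(0,\la_n\cdot)$, we have
\begin{equation}\label{data}
\eps_nH_n(0)\to0,\qquad h_n(0)\to\mu\quad\text{narrowly},
\end{equation}
with $\mu=M\delta_0$. Theorem \ref{dupuit} fits the same description, with $\kappa\equiv1$ and a general $\mu$. In Steps 1--3 we use only \eqref{data} about the initial data, so these steps cover both theorems. The volumes $M_n$ are bounded.

\medskip
\textbf{Step 1. Local compactness of $\{h_n\}$.}
Fix $0<\tau<T$. By Theorem \ref{decay} and \eqref{diss}, for all large $n$,
\begin{equation}\label{bounds}
h_n(t,x)\leq H_n(t)\leq Ct^{-\alpha}\quad(t\geq\tau),\qquad\int_\tau^\infty D_n\,dt\leq C\tau^{-\alpha}.
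\end{equation}
We have $\nabla_xp_n=\chi_n\nabla_x\vp_n$ and $\int_\Omega\chi_n(\partial_z\vp_n)^2\leq\eps_n^2D_n$. The Cauchy--Schwarz inequality in $z$ and \eqref{col.1} therefore give
\begin{equation}\label{P}
\begin{gathered}
\|\nabla P_n\|_{L^2}^2\leq H_nD_n,\qquad\|q_n\|_{L^2}^2\leq\Lambda^2H_nD_n,\\
\|P_n-h_n^2/2\|_{L^2}^2\leq\eps_n^2H_n^3D_n .
\end{gathered}
\end{equation}
By Plancherel's theorem and a minimization at each frequency,
\begin{equation}\label{form}
\Q_\eps(f)=\int_{\rr^d}\frac{|\xi|^2}{1+\eps^2|\xi|^2}|\hat f|^2d\xi=\min_{w\in H^1(\rr^d)}\Big(\|\nabla w\|_{L^2}^2+\eps^{-2}\|f-w\|_{L^2}^2\Big).
\end{equation}
The choice $w=2P_n$ yields $\Q_{\eps_n}(h_n^2)\leq4(H_n+H_n^3)D_n$. Using also \eqref{eq.h} we conclude that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\int_\tau^T\Big(\Q_{\eps_n}(h_n^2)+\|\partial_th_n\|_{H^{-1}(\rr^d)}^2\Big)dt<\infty .
\end{equation}
These bounds suffice for compactness, by the following proposition. Its proof is postponed.

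\begin{proposition}\label{compact}
Let $\eps_n\to0$. If $h_n\geq0$ is bounded in $L^\infty((\tau,T),L^1\cap L^\infty(\rr^d))$ and satisfies \eqref{hyp}, then a subsequence converges in $L^3((\tau,T)\times B_R)$ for every $R$.
\end{proposition}

By a diagonal argument, a subsequence of $\{h_n\}$ converges in $L^1_{loc}((0,\infty)\times\rr^d)$ to a function $u\geq0$. It satisfies $\|u(t)\|_{L^1}+t^\alpha\|u(t)\|_{L^\infty}\leq C$.

\medskip
\textbf{Step 2. Control of the tails and of small times.}
We have $\|q_n\|_{L^1}\leq\Lambda(M_nD_n)^{1/2}$, so \eqref{diss} gives
\[
\int_s^{s'}\|q_n\|_{L^1}dt\leq C\big((s'-s)H_n(s)\big)^{1/2}.
\]
Let $s_n=C_*\eps_n^2H_n(0)$. We apply this on $(0,s_n)$ and on the intervals $(2^js_n,2^{j+1}s_n)$, $j\geq0$, with $2^js_n\leq t$. On the latter Theorem \ref{decay} is available. Since $1-\alpha=2\beta$, the sum of these contributions is at most $C(\eps_nH_n(0)+t^\beta)$. Thus, for any bounded Lipschitz function $\psi(x)$,
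\begin{equation}\label{trace}
\Big|\int_{\rr^d}(h_n(t)-h_n(0))\psi\,dx\Big|\leq C\|\nabla\psi\|_{L^\infty}\big(\eps_nH_n(0)+t^\beta\big).
\end{equation}
In particular
\begin{equation}\label{tails}
\int_{|x|>2R}h_n(t)dx\leq\int_{|x|>R}h_n(0)dx+\frac{C(1+t^\beta)}R .
\end{equation}
By \eqref{data} the right side tends to zero as $R\to\infty$, uniformly in $n$ and in $t\leq T$. The volumes are bounded, so $h_n\to u$ in $L^1((0,T)\times\rr^d)$. By \eqref{col.3} we also have $\|\chi_n-\one_{\{z<h_n\}}\|_{L^1(\Omega)}\leq2\min\{M_n,\eps_n^2D_n\}$. Hence
\begin{equation}\label{conv}
\chi_n\to\one_{\{z<u\}}\quad\text{in }L^1((0,T)\times\Omega)\text{ for every }T .
\end{equation}

\medskip
\textbf{Step 3. The equation satisfied by the limit.}
Let $\theta\in C_c^\infty(\tau,T)$ and $w_n=\int\theta P_n\,dt$. By \eqref{bounds} and \eqref{P}, $w_n\rightharpoonup\frac12\int\theta u^2dt$ in $H^1(\rr^d)$. Write $q_n=\kappa_0(\la_n\cdot)\nabla P_n+r_n$. For $t>\tau$,
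\[
\|r_n\|_{L^2}\leq\|\kappa-\kappa_0\|_{L^\infty(\{z<\la_n^{-d}H_n(\tau)\})}\,(H_nD_n)^{1/2},
\]
so $r_n\to0$ in $L^2((\tau,T)\times\rr^d)$ by \eqref{homog}. Equation \eqref{eq.h} gives
\[
\dv(\kappa_0(\la_n\cdot)\nabla w_n)=-\int\theta'h_n\,dt-\dv\int\theta r_n\,dt,
\]
and the right side converges in $H^{-1}_{loc}(\rr^d)$. By Theorem \ref{gconv},
\[
\frac12\dv\Big(A\nabla\int\theta u^2dt\Big)=-\int\theta'u\,dt .
\]
Thus $u$ solves \eqref{bous} in distributions. Passing to the limit in \eqref{trace} we find, for a.e. $t$ and all bounded Lipschitz $\psi$,
\[
\Big|\int u(t)\psi\,dx-\int\psi\,d\mu\Big|\leq C\|\nabla\psi\|_{L^\infty}t^\beta .
\]
So $u$ has initial datum $\mu$. By Theorem \ref{pierre} the limit is unique and the whole sequence converges. This proves Theorem \ref{dupuit}. From now on we are in the setting of Theorem \ref{main}, where $u=U_M$.

\medskip
\textbf{Step 4. Uniform bound for the free surface.}
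We claim that for any $\tau\in(0,1)$ and $\sigma>0$, and all large $n$,
\begin{equation}\label{upper}
\text{the head of $(\chi_n,p_n)$ is at most $U_M+\sigma$ over $(\tau,2)\times\rr^d$.}
\end{equation}
By \eqref{bounds} there is $\bar H>\sigma$ such that $H_n(\tau/2)\leq\bar H$ for large $n$. Put $\delta=\sigma/(2\bar H)$. We fix $L$ so small that $\ell=L^2/\bar H\leq\tau/2$ and that $U_M$ oscillates by at most $\sigma/2$ on every cylinder
\[
(t_0,t_0+\ell)\times B_{2L}(x_0),\qquad t_0\in[\tau/2,2],\quad x_0\in\rr^d .
\]
Let $a$ be the supremum of $U_M$ on such a cylinder. We rescale $(\chi_n,p_n)$ with $\bar H,L,t_0,x_0$ and take $T=1$ and $k=a/\bar H+k_*$. The new parameter $\eps_n\bar H/L$ tends to zero. The integral in \eqref{small} is at most
\[
(\ell\bar HL^d)^{-1}\|\chi_n-\one_{\{z<U_M\}}\|_{L^1((0,3)\times\Omega)},
\]
which tends to zero by \eqref{conv} and does not depend on $(t_0,x_0)$. For large $n$, Lemma \ref{degiorgi} shows that the head of $(\chi_n,p_n)$ is at most $a+\sigma/2\leq U_M+\sigma$ over $(t_0+\ell/2,t_0+\ell)\times B_{L/2}(x_0)$. These cylinders cover $(\tau,2)\times\rr^d$, and \eqref{upper} follows.

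By weak continuity, $\chi_n(1)=0$ in $\{z>U_M(1,x)+\sigma\}$. This is the first assertion of (ii). The functions $\chi_n(1)$ and $\one_{\{z<U_M(1)\}}$ have the same integral, so
\[
\|\chi_n(1)-\one_{\{z<U_M(1)\}}\|_{L^1}=2\int_{\{z>U_M(1)\}}\chi_n(1)\leq2\sigma|B_{2R}|+2\int_{|x|>2R}h_n(1)dx .
\]
In view of \eqref{tails}, choosing first $R$ and then $\sigma$, the left side tends to zero. Hence $h_n(1)\to U_M(1)$ in $L^1$, and by \eqref{bounds} in every $L^r$ with $r<\infty$. Since $\la_n$ is arbitrary, undoing the scaling gives (i). Finally, (i) implies $\liminf_{t\to\infty} t^\alpha H(t)\geq c_M$, which completes (ii).

\medskip
\textbf{Step 5. Convergence of the fluid region.}
Let $\chi_0$ have bounded support, and let $R(t)$ be the least radius such that $h(t)=0$ outside $B_{R(t)}$. By the first part of Theorem \ref{decay}, $H(t)\leq C(1+t)^{-\alpha}$. By the second part, $R$ is bounded on $[0,1]$ and $R(s)\leq R(t)+Ct^\beta$ for $1\leq t\leq s\leq2t$. Therefore $R(t)\leq C(1+t)^\beta$.

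Let $E$ be the ellipsoid $\supp U_M(1)$. The support of $h_n(\tau)$ lies in the ball of radius $C(\la_n^{-1}+\tau^\beta)$. We can thus fix $\tau\in(0,1)$ such that it lies in $E$ for large $n$. Let $\rho>0$ and $\operatorname{dist}(x_0,E)\geq\rho$. Then $U_M=0$ on $(\tau,1)\times B_\rho(x_0)$, and by \eqref{upper} the head is at most $\sigma$ over this set. If $C_*(\sigma+\sqrt\sigma)\leq\rho/2$, Theorem \ref{decay} gives $h_n(1)=0$ in $B_{\rho/2}(x_0)$. Hence, for large $n$,
\[
\supp\chi_n(1)\subset\{\operatorname{dist}(x,E)\leq\rho,\ 0\leq z\leq U_M(1,x)+\sigma\}.
\]
The sets on the right shrink to the cap as $\rho,\sigma\to0$. Conversely, by (i) any ball centred at a point of the cap meets $\supp\chi_n(1)$ for large $n$. The cap is compact, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We adapt the contraction argument of \cite{DM}. Let $\bar\chi=\one_{\{z<U_M\}}$ and $\bar p=(U_M-z)_+$. The density $\bar\chi(t)$ is the image of $\bar\chi(1)$ under the volume preserving map $(x,z)\mapsto(t^\beta x,t^{-\alpha}z)$. On its support it is therefore transported with velocity
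\[
\Big(\frac{\beta x}t,-\frac{\alpha z}t\Big)=-\nabla\bar p-e-\frac{\alpha z}te,
\]
while $\chi$ is transported with velocity $-\nabla p-e$. By Step 5, on bounded time intervals both are supported in a bounded convex part of $\overline\Omega$. We apply Theorem \ref{transport}. The two terms coming from $-e$ cancel, and the two pressure terms are nonpositive. What remains gives
\[
\frac12\frac d{dt}W_2^2(\chi,\bar\chi)\leq\frac\alpha t\Big(\int_\Omega z^2\bar\chi\Big)^{1/2}W_2(\chi,\bar\chi)\leq Ct^{-1-\alpha}W_2(\chi,\bar\chi).
\]
Hence $W_2(\chi,\bar\chi)$ is bounded for $t\geq1$. Projection on the $x$ variable does not increase $W_2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
For all $\xi\in\rr^d$,
\[
\Big(1+\frac{|\xi|^2}{1+\eps^2|\xi|^2}\Big)\Big(\frac1{1+|\xi|^2}+\eps^2\Big)\geq1 .
\]
By \eqref{form} this gives a bilinear version of the interpolation inequality used in \cite{IP}:
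\begin{equation}\label{bilinear}
\Big|\int_{\rr^d}fg\,dx\Big|^2\leq\big(\|f\|_{L^2}^2+\Q_\eps(f)\big)\big(\|g\|_{H^{-1}}^2+\eps^2\|g\|_{L^2}^2\big).
\end{equation}
Passing to a subsequence, $h_n\rightharpoonup u$ in $L^2((\tau,T)\times\rr^d)$, with $u$ nonnegative and bounded. Let $0\leq\psi\in C_c^\infty(\rr^d)$. The functions $\psi h_n$ take values in a compact subset of $H^{-1}(\rr^d)$ and are equicontinuous in time by \eqref{hyp}. Thus $\psi(h_n-u)\to0$ in $C([\tau,T],H^{-1}(\rr^d))$. We apply \eqref{bilinear} with $f=h_n^2$ and $g=\psi(h_n-u)$ and integrate in time. Since $\eps_n\to0$,
\[
\int_\tau^T\int_{\rr^d}\psi(h_n-u)h_n^2\,dxdt\to0 .
\]
By weak convergence the same holds with $u^2$ in place of $h_n^2$. The inequality $|a-b|^3\leq(a-b)(a^2-b^2)$, valid for $a,b\geq0$, now gives $\iint\psi|h_n-u|^3\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{degiorgi}]
Constants depend only on $d$, $\Lambda$ and $\delta$. Space integrals are taken over $B_2\times(0,\infty)$. For $j\geq0$ set
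\[
k_j=k+\delta(1-2^{-j}),\qquad\delta_j=k_{j+1}-k_j=2^{-j-1}\delta,\qquad S_j(t)=\{\vp>k_j\},
\]
\[
m_j(t)=\int_{\{z>k_j\}}\chi,\qquad y_j(t)=\int_{S_j}\chi,\qquad E_j(t)=\int_{S_j}\chi|\nabla_\eps\vp|^2,
\]
\[
Y_j=\int_0^Ty_j\,dt,\qquad Z_j=\esssup_{0<t<T}y_j .
\]
It is enough to show that $Y_j\to0$. By hypothesis $S_j\cap\{\chi>0\}$ lies in $B_1\times(0,1)$, up to a null set. Hence $m_j\leq y_j\leq|B_1|$. We use the function
\[
w_j=(\vp-k_j)_+-(z-k_j)_+=\min\{p,(\vp-k_j)_+\}.
\]
It vanishes outside $S_j\cap\{\chi=1\}$, and so does its gradient. Its extension by zero thus belongs to $H^1(\Omega)$, and
\begin{equation}\label{w}
\begin{gathered}
|\{w_j>0\}|\leq y_j,\qquad|\nabla w_j|\leq\chi\one_{S_j}(|\nabla\vp|+C),\\
|\partial_zw_j|\leq\chi\one_{S_j}|\vp_z|+\chi\one_{\{z>k_j\}} .
\end{gathered}
\end{equation}

\medskip
\textbf{Step I. Energy estimates.}
Identity \eqref{compl} with $\zeta=w_j$ reads
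\[
I_j:=\int_{S_j}\kappa\chi\nabla_\eps\vp\cdot\nabla_\eps(\vp-k_j)=\int_{\{z>k_j\}}\kappa\chi\nabla_\eps\vp\cdot\nabla_\eps(z-k_j).
\]
The first expression is at least $E_j/(2\Lambda)-Cy_j$, and the second is at most $C\eps^{-1}(m_jE_j)^{1/2}$. Therefore, for a.e. $t$,
\begin{equation}\label{e1}
E_j\leq C(y_j+\eps^{-2}m_j).
\end{equation}
Next we test the equation with $\psi(x)\min\{(z-k_j)_+,2\}$, where $\psi\in C_c^\infty(B_2)$ equals one on $B_1$. Neither the cut-off nor the truncation has any effect where $\chi>0$. We get
\[
\frac d{dt}\int\chi(z-k_j)_+=-\int_{\{z>k_j\}}\chi k_t-I_j\leq Cy_j-\frac{E_j}{2\Lambda}.
\]
The integral on the left vanishes at $t=0$ and is at least $\delta_jm_{j+1}$. Hence
\begin{equation}\label{e2}
\int_0^TE_j\,dt\leq CY_j,\qquad\esssup_{0<t<T}m_{j+1}\leq C2^jY_j .
\end{equation}

\medskip
\textbf{Step II. Two bounds for $y_{j+1}$ at a fixed time.}
At a point of $S_{j+1}$ with $z\leq k_j$ we have $w_j\geq\delta_j$. Thus $y_{j+1}\leq m_j+\delta_j^{-2}\int w_j^2$. The fluid in each column lies below $z=1$, so \eqref{w} gives
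\[
\int_0^\infty w_j^2\,dz\leq\Big(\int_0^\infty|\partial_zw_j|\,dz\Big)^2\leq2\int_0^\infty\chi\big(\one_{S_j}\vp_z^2+\one_{\{z>k_j\}}\big)dz .
\]
Integrating in $x$ and using \eqref{e1}, we obtain
\begin{equation}\label{e3}
y_{j+1}\leq C4^j(m_j+\eps^2E_j)\leq C4^j(m_j+\eps^2y_j).
\end{equation}

For the second bound, observe that at a point of $S_{j+1}$ either $w_j\geq\delta_j/2$ or $z>k_j+\delta_j/2$. For the first set we use Chebyshev's inequality. For the second we use \eqref{col.2} with $a=k_j$ and $s=\delta_j/2$, noting that $p=w_j$ for $z>k_j$. This gives
\[
y_{j+1}\leq\eps^2E_j+6\delta_j^{-1}\int w_j .
\]
By \eqref{sob}, \eqref{w} and $\eps\leq1$ we have $\int w_j\leq Cy_j^\gamma(E_j+y_j)$. Consequently
\begin{equation}\label{e4}
y_{j+1}\leq C(\eps^2+2^jy_j^\gamma)(E_j+y_j).
\end{equation}

\medskip
\textbf{Step III. Iteration.}
We claim that, for some constant $C_0$ and all $j\geq1$,
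\begin{equation}\label{rec}
Y_{j+1}\leq\theta_jY_j,\qquad Z_{j+1}\leq\max\{\theta_jZ_j,\ C_08^jY_{j-1}\},\qquad\theta_j=C_0(\eps^2+2^jZ_j^\gamma).
\end{equation}
The first inequality follows by integrating \eqref{e4} and using \eqref{e2}. For the second we distinguish two kinds of times. If $\eps^2y_j\leq m_j$, then \eqref{e3} and \eqref{e2} give $y_{j+1}\leq C8^jY_{j-1}$. Otherwise $E_j\leq Cy_j$ by \eqref{e1}, and \eqref{e4} gives $y_{j+1}\leq\theta_jZ_j$.

Let $b=2^{d+1}$, so that $b^\gamma=2$. Define $\nu$ by $2C_0\nu^\gamma=1/(8b)$, and let $\nu'=\nu/(8C_0b^2)$. We show by induction that, if $\eta$ is small enough, then for all $j\geq3$,
\begin{equation}\label{ind}
Z_j\leq\nu b^{-j},\qquad Y_i\leq\nu'(8b)^{-i}\quad\text{for }i=j-1,\,j .
\end{equation}
By \eqref{e3} and \eqref{small}, $Y_3\leq Y_2\leq Y_1\leq C\eta$. Then $m_2\leq C\eta$ by \eqref{e2}, and $Z_3\leq C\eta$ by \eqref{e3}. We fix $\eta$ so small that \eqref{ind} holds for $j=3$ and that $\eta^2\leq\nu^\gamma$. If \eqref{ind} holds for some $j$, then
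\[
\theta_j\leq2C_0\nu^\gamma=\frac1{8b},\qquad C_08^jY_{j-1}\leq\nu b^{-j-1},
\]
and \eqref{rec} gives \eqref{ind} for $j+1$. Hence $Y_j\to0$, which proves the lemma.
\end{proof}

\end{document}
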